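\documentclass{amsart}

\usepackage{amsmath,amssymb,hyperref}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}

\title{Singular elastic flows of networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Elastic flow, network, finite-time singularity, energy barrier, elastica}
\subjclass[2020]{53E40 (primary), 53A04, 35B44 (secondary)}

\begin{abstract}
  We prove that the elastic flow of planar networks can become singular in finite time, answering a question of Mantegazza--Pluda--Pozzetta.
  Each of the two degenerations allowed by the known continuation criterion occurs without the other, and every flow of closed networks below an explicit, optimal energy level becomes singular.
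\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the formation of singularities in the elastic flow of networks.

For a single closed curve, the $L^2$-gradient flow of bending energy plus length exists for all time \cite{Polden,DKS}.
Its extension to networks, in which several curves are tied together at freely moving junctions, was introduced by Barrett--Garcke--N\"urnberg \cite{BGN}.
It was analyzed by Garcke--Menzel--Pluda \cite{GMP19,GMP20} and by Dall'Acqua--Lin--Pozzi \cite{DLP19,DLP21} (see also the surveys \cite{MPP,BP}).
Here the global existence theorems are conditional: the flow continues as long as no curve shrinks to a point and the tangents at a junction do not all become parallel.

It is therefore a basic problem to decide \emph{whether these degenerations actually occur}.
Simulations by N\"urnberg suggest that they do, and finding an example is one of the open problems posed by Mantegazza--Pluda--Pozzetta \cite{MPP} (see also the discussion in \cite{GMP20}).
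For the second-order curvature flow of networks the loss of a curve is well understood \cite{MNPS}.
For the elastic flow, to our knowledge, no solution has been proved to have a finite maximal existence time.

We solve this problem, and show that at low energy a singularity is even unavoidable.
Let $\bar I:=[0,1]$.
A \emph{network} $\Gamma=(\gamma_1,\dots,\gamma_N)$ consists of immersed curves $\gamma_i:\bar I\to\R^2$ whose ends are joined according to a finite connected graph.
Multiple edges are allowed, but each edge joins two different vertices of the graph.
Vertices of order one are \emph{endpoints}, the others are \emph{junctions}, and the network is \emph{closed} if it has no endpoints.
A \emph{Theta-network} consists of three curves, all running from one junction to a second one.
A \emph{triod} consists of three curves running from one junction to endpoints $p_1,p_2,p_3$.
The energy is
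\[
E[\Gamma]=B[\Gamma]+L[\Gamma]:=\sum_i\int_{\gamma_i}k^2\,ds+\sum_i\int_{\gamma_i}ds,
\]
where $s$ is the arclength and $k$ the signed curvature.
(Any other positive weight on the length reduces to this one by scaling.)
Write $\tau$ and $\nu$ for the unit tangent and normal.
An \emph{elastic flow} is a family of networks $\Gamma_t$, $t\in[0,T)$, continuous in $H^2$ and smooth for $t>0$, such that on each curve
\begin{equation}\label{eq:flow}
  \langle\partial_t\gamma,\nu\rangle=V:=-2k_{ss}-k^3+k.
\end{equation}
The endpoints stay fixed, and we impose the \emph{natural boundary condition}
\begin{equation}\label{eq:BC}
  k=0\ \text{ at both ends of every curve},\qquad
  \sum(\tau-2k_s\nu)=0\ \text{ at every junction}.
\end{equation}
Sums at a junction run over the curves meeting there, oriented away from it.
A smooth network satisfying \eqref{eq:BC} is called \emph{admissible}.

For a Theta-network or a triod let
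\[
\sigma[\Gamma]:=\min_{\text{junctions}}\ \max_{i,j}|\langle\tau_i,\nu_j\rangle|,
\]
which vanishes exactly when the three tangents at some junction are parallel.
By \cite{GMP20}, if the maximal existence time $T$ is finite, then at least one of the following holds:
\[
\text{(L)}\quad \liminf_{t\uparrow T}\min_iL[\gamma_i(\cdot,t)]=0,
\qquad\qquad
\text{(A)}\quad \liminf_{t\uparrow T}\sigma[\Gamma_t]=0.
\]

Let $\mathrm K(m)$ and $\mathrm E(m)$ be the complete elliptic integrals with parameter $m$, and put
\[
E_\dagger:=16\,\mathrm E(\tfrac34)-4\,\mathrm K(\tfrac34)\simeq10.751.
\]
Our first result applies to closed networks of any topology.

\begin{theorem}\label{thm:threshold}
  Every elastic flow of closed networks with $E[\Gamma_0]<E_\dagger$ has finite existence time, bounded in terms of $E[\Gamma_0]$ and the underlying graph.
  The constant is optimal: there is a stationary admissible Theta-network of energy $E_\dagger$.
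\end{theorem}

The second result identifies the mechanism, and shows that neither (L) nor (A) can be dropped from the continuation criterion.
Let $E_*\simeq10.604$ be the energy of the half-fold figure-eight elastica (see Lemma \ref{lem:LiYau}).

\begin{theorem}\label{thm:mechanism}
  The following hold for maximal elastic flows starting from admissible networks $\Gamma_0$.
  \begin{enumerate}
    \item If $\Gamma_0$ is a Theta-network with $E[\Gamma_0]<E_*$, then $T<\infty$ and \textup{(A)} holds.
    \item There are embedded Theta-networks $\Gamma_0$, of energy arbitrarily close to any given value in $[E_*,E_\dagger]$, for which $T<\infty$, \textup{(L)} holds, and \textup{(A)} fails.
    \item Let $p_1,p_2,p_3$ form a triangle whose angle at $p_3$ lies in $(\frac{2\pi}{3},\pi)$.
    Then there is $\varepsilon>0$ such that, for every triod $\Gamma_0$ with these endpoints and $E[\Gamma_0]<|p_1-p_3|+|p_2-p_3|+\varepsilon$, we have $T<\infty$, \textup{(L)} holds, and \textup{(A)} fails.
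    \item There are triods $\Gamma_0$ for which $T<\infty$, \textup{(A)} holds, and \textup{(L)} fails.
  \end{enumerate}
\end{theorem}

By (ii), the constant $E_*$ in (i) is also optimal.
The hypotheses in (i) and (iii) define open sets of initial data which contain embedded networks, so these singularities are stable under perturbation.

Under symmetry no bound on the energy is needed.
We can then also treat the other standard model \cite{BGN,GMP19}, in which \eqref{eq:BC} is replaced by the \emph{fixed-angle condition}
\begin{equation}\label{eq:BCangle}
  \sum\tau=0,\qquad \sum k=0,\qquad \sum(2k_s\nu+k^2\tau)=0\qquad\text{at every junction}.
\end{equation}
Let $S(x_1,x_2):=(-x_1,x_2)$, so that $-S$ is the reflection in the first axis.
A Theta-network is \emph{symmetric} if $\gamma_i(1-x)=S\gamma_i(x)$ for all $i$.
It is \emph{doubly symmetric} if in addition $\gamma_2=-S\gamma_1$ and $\gamma_3$ is a segment of the first axis with tangent $e_1$.

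\begin{theorem}\label{thm:symmetric}
  Let $\Gamma_0$ be a doubly symmetric Theta-network.
  \begin{enumerate}
    \item Under \eqref{eq:BC}, the flow from $\Gamma_0$ satisfies $T\leq E[\Gamma_0]^2/24$.
    \item Under \eqref{eq:BCangle}, if $\gamma_1$ starts in the direction $(-\frac12,\frac{\sqrt3}{2})$ and has total curvature $\int_{\gamma_1}k\,ds=\frac{2\pi}{3}$, then the flow from $\Gamma_0$ satisfies $T\leq E[\Gamma_0]^2/8$.
    Such initial data exist.
  \end{enumerate}
\end{theorem}

Our approach comes from the energy-barrier method of Kemmochi--Miura \cite{KM} and Miura \cite{MiuraII} for migrating elastic flows.
There an unstable stationary curve is perturbed so as to lower its energy.
A barrier at an intermediate value of the total curvature keeps the flow away from the trivial attractor, and a classification of stationary curves leaves only one possible limit.
We use barriers in the same way, but arrange that the region they enclose contains \emph{no} possible limit.
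The parallel is closest in Theorem \ref{thm:mechanism} (ii).
There the unstable solution is a bow with two strings, the trivial attractor is a point, and the barrier is located at total curvature $\frac{4\pi}{3}$.

The absence of stationary networks does not by itself exclude a slow degeneration as $t\to\infty$.
The additional observation is that a curve of vanishing length, if it is almost stationary, still pulls on its junctions with a force of magnitude one.
Thus the balance of forces survives in degenerate limits.
Ruling out these limits too gives a positive lower bound on the dissipation, and hence a finite lifespan.
(This last way of concluding is familiar from the curve diffusion flow, cf.\ \cite{Chou}.)

\section{Construction of singular elastic flows}

\subsection{Notation}

For a curve $\gamma$ we write $\tau=(\cos\theta,\sin\theta)$ and $\nu=(-\sin\theta,\cos\theta)$ with $\theta$ continuous, so that $k=\theta_s$.
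We call $\gamma(1)-\gamma(0)=\int_\gamma\tau\,ds$ the \emph{chord} of $\gamma$.
We often use
\begin{equation}\label{eq:TC}
  2\int_\gamma|k|\,ds\leq E[\gamma],\qquad \Big(\int_\gamma|k|\,ds\Big)^2\leq L[\gamma]B[\gamma].
\end{equation}

As in the classical theory of elastic rods, define the \emph{force}
\[
F:=(1-k^2)\tau-2k_s\nu.
\]
Direct computation gives
\begin{equation}\label{eq:force}
  F_s=V\nu,\qquad \langle F,\tau\rangle=1-k^2,\qquad \langle F,\nu\rangle=-2k_s.
\end{equation}
The force transforms as a vector under isometries, and it changes sign when the orientation of the curve is reversed.
Each of \eqref{eq:BC} and \eqref{eq:BCangle} implies
\begin{equation}\label{eq:balance}
  \sum F=0\quad\text{at every junction}.
\end{equation}

Finally, set $D[\Gamma]:=\sum_i\int_{\gamma_i}V^2ds$.
In the time derivative of $E$, each curve contributes the boundary term $[\langle F,\partial_t\gamma\rangle+2k\,\partial_t\theta]_0^1$.
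These terms cancel under either boundary condition, which gives the usual identity
\begin{equation}\label{eq:dissipation}
  \frac{d}{dt}E[\Gamma_t]=-D[\Gamma_t].
\end{equation}

\subsection{Existence and continuation of the elastic flow}

An admissible Theta-network or triod automatically has $\sigma>0$.
Indeed, if the three tangents at a junction were parallel, then the tangential part of \eqref{eq:BC} would read $\pm1\pm1\pm1=0$.
The known theory can thus be stated as follows.

\begin{lemma}[\cite{GMP20}]\label{lem:flow}
  Let $\Gamma_0$ be an admissible Theta-network or triod.
  Then there is a maximal elastic flow $\Gamma_t$, $t\in[0,T)$, starting from $\Gamma_0$, and it is unique up to reparametrization.
  If $T<\infty$, then \textup{(L)} or \textup{(A)} holds.
\end{lemma}

For Theta-networks under \eqref{eq:BCangle}, short-time existence and uniqueness up to reparametrization are proved in \cite{GMP19} for initial data satisfying the compatibility conditions.
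These hold, in particular, if the curves are straight near their ends and meet at equal angles.
We always parametrize evolving curves with constant speed.
By uniqueness, reflection symmetries of $\Gamma_0$ are then inherited by $\Gamma_t$.

Admissibility is no obstacle when constructing initial data.

\begin{lemma}\label{lem:approx}
  Let $\Gamma$ be a Theta-network or a triod of class $H^2$ with $\sigma[\Gamma]>0$.
  Then $\Gamma$ is an $H^2$-limit of admissible networks with the same positions and tangents at all ends.
  If $\Gamma$ is symmetric under a reflection, then these networks can be chosen with the same symmetry.
\end{lemma}

\begin{proof}
  The normals at a junction span $\R^2$, so there are $c_i\in\R$ with $\sum(\tau_i-2c_i\nu_i)=0$.
  Take the solution minimizing $\sum c_i^2$; it is unique and hence respects the symmetry.
  At an endpoint take $c_i=0$.
  At each end consider the germ of the constant-speed solution to $V=0$ with the position and velocity of $\gamma_i$, and with $k=0$, $k_s=c_i$.

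  Choose a smooth map $\zeta_i:\bar I\to\R^2$ which agrees with these germs near both ends.
  Then $\gamma_i-\zeta_i\in H^2_0$, and it suffices to approximate this difference by smooth maps with compact support.
  Averaging an approximation with its mirror image does not change the germs and gives the last assertion.
\end{proof}

\subsection{Stationary solutions}

Stationary curves with $k=0$ at both ends are the penalized pinned elasticae classified by M\"uller--Yoshizawa \cite{MY}.
We need a small part of this theory, with the force as parameter, and include its derivation.

For $f>1$ let $\theta_f:=\arccos(-1/f)\in(\frac\pi2,\pi)$ and
\[
b(f):=\int_{-\theta_f}^{\theta_f}\sqrt{1+f\cos\theta}\,d\theta,\qquad
d(f):=\int_{-\theta_f}^{\theta_f}\frac{\cos\theta\,d\theta}{\sqrt{1+f\cos\theta}}=2b'(f).
\]
With $m=\frac{1+f}{2f}$, the substitution $\sin\frac\theta2=\sqrt m\sin\phi$ gives
\begin{equation}\label{eq:elliptic}
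  \begin{split}
  b(f)&=4\sqrt{2f}\,\big(\mathrm E(m)-(1-m)\mathrm K(m)\big),\\
  d(f)&=2\sqrt{2}\,\sqrt{2m-1}\,\big(2\mathrm E(m)-\mathrm K(m)\big).
  \end{split}
\end{equation}
In particular $E_\dagger=2b(2)$.
The function $2\mathrm E-\mathrm K$ is strictly decreasing and has the well-known zero $m_*\simeq0.8261$.
Put $f_*:=1/(2m_*-1)\in(1,2)$.
Then $d(f_*)=0$ and $d>0$ on $(f_*,\infty)$.
Since also $\int_{-\pi/2}^{\pi/2}\sqrt{1+\cos\theta}\,d\theta=4$, we have
\begin{equation}\label{eq:b}
  b(f)>4\quad\text{for }f>1,\qquad b(f)\geq b(2)\quad\text{for }f\geq2.
\end{equation}

\begin{lemma}[cf.\ \cite{MY}]\label{lem:stationary}
  Let $\gamma$ have constant force $F$, with $k=0$ at both ends and $k\not\equiv0$.
  Then $|F|>1$ and $B[\gamma]\geq b(|F|)$.
  Conversely, for each $f>1$ there is such a curve $\gamma^f$ with force $-fe_1$, whose angle decreases from $\theta_f$ to $-\theta_f$.
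  Its chord is $d(f)e_1$, and $E[\gamma^f]=2b(f)-fd(f)$.
\end{lemma}

\begin{proof}
  Rotate so that $F=-fe_1$ with $f\geq0$.
  By \eqref{eq:force},
  \[
  \theta_s^2=1+f\cos\theta,\qquad 2\theta_{ss}=-f\sin\theta.
  \]
  At an end we have $f\cos\theta=-1$, so $f\geq1$.
  If $f=1$, then $\theta$ is constant by uniqueness for the second equation, which is excluded.
  Hence $f>1$, and modulo $2\pi$ the angle performs a positive number of full swings between $\theta_f$ and $-\theta_f$.
  Each swing contributes $b(f)$ to $B$.

  A single decreasing swing defines $\gamma^f$.
  On it, $\int\cos\theta\,ds=d(f)$ and $\int\sin\theta\,ds=-\frac2f\int k_s\,ds=0$.
  Integrating the first equation gives $B=L+fd(f)$, and thus the formula for $E$.
\end{proof}

The curve $\gamma^{f_*}$ has zero chord; it is the half-fold figure-eight elastica.

\begin{lemma}[{\cite[Proposition 5.5]{MiuraLY}}]\label{lem:LiYau}
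  Every immersed $H^2$-curve with zero chord has energy at least $E_*:=E[\gamma^{f_*}]=2b(f_*)$.
\end{lemma}

\begin{remark}\label{rem:collapse}
  If curves $\gamma^j$ satisfy $\sup_jE[\gamma^j]<E_*$ and their chords tend to zero, then $L[\gamma^j]\to0$.
  Otherwise, after translation, a subsequence of the constant-speed parametrizations would converge weakly in $H^2$ and strongly in $C^1$ to an immersed curve with zero chord and energy below $E_*$.
\end{remark}

For $f\in(f_*,2]$ let $\Gamma^f$ be the symmetric Theta-network formed by $\gamma_1=\gamma^f$, suitably translated, and two copies $\gamma_2=\gamma_3$ of the segment joining its ends.
We call the network with $f=2$ the \emph{bow}.

\begin{lemma}\label{lem:bow}
  The bow is admissible and stationary, and its energy is $E_\dagger$.
  The function $f\mapsto E[\Gamma^f]$ is strictly increasing on $(f_*,2]$ and tends to $E_*$ as $f\downarrow f_*$.
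\end{lemma}

\begin{proof}
  The forces of $\Gamma^f$ are the constants $-fe_1,e_1,e_1$, which balance when $f=2$.
  By Lemma \ref{lem:stationary} and $d=2b'$,
  \[
  E[\Gamma^f]=2b(f)+(2-f)d(f),\qquad \partial_fE[\Gamma^f]=(2-f)d'(f).
  \]
  It remains to check that $d'>0$ on $(f_*,2]$.
  Put $h:=2\mathrm E-\mathrm K$.
  As $m$ decreases with $f$, by \eqref{eq:elliptic} it suffices to show $h+(2m-1)h'<0$ for $m\in[\frac34,1)$.
  In the expansion $h=\frac\pi2(1-\frac34m-\frac{15}{64}m^2-\cdots)$ all nonconstant terms are negative.
  Hence for such $m$,
  \[
  \frac2\pi\big(h+(2m-1)h'\big)\leq1-\frac9{16}-\frac{135}{1024}-\frac38<0.\qedhere
  \]
\end{proof}

\subsection{Almost stationary networks}

The next lemma requires no lower bound on the length.

\begin{lemma}\label{lem:compactness}
  Let $\gamma^j$ be smooth curves with $k=0$ at both ends, such that $\sup_jE[\gamma^j]<\infty$ and $\int_{\gamma^j}V^2ds\to0$.
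  Then, along a subsequence, the forces converge uniformly to a constant vector $F^\infty$, and one of the following holds.
  \begin{itemize}
    \item \emph{Straight type:} the tangents converge uniformly to $F^\infty$. In particular $|F^\infty|=1$.
    \item \emph{Bent type:} $|F^\infty|>1$ and $\lim_jB[\gamma^j]\geq b(|F^\infty|)>4$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Write $L_j$, $B_j$ for the length and the bending energy, and let $\varepsilon_j:=\int_{\gamma^j}|V|\,ds$.
  Then $\varepsilon_j\to0$ by the Cauchy--Schwarz inequality.
  By \eqref{eq:force} the oscillation of $F$ on $\gamma^j$ is at most $\varepsilon_j$.
  Integration by parts gives $\int F\,ds=\int(1-3k^2)\tau\,ds$, and therefore
  \begin{equation}\label{eq:mean}
    \Big|F-\frac1{L_j}\int_{\gamma^j}(1-3k^2)\tau\,ds\Big|\leq\varepsilon_j\quad\text{on }\gamma^j.
  \end{equation}
  We may assume that $L_j$ converges.

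  Suppose first that $L_j\to0$.
  Multiplying the definition of $V$ by $k$ and using $\|k\|_\infty^2\leq L_j\|k_s\|_2^2$, we obtain
  \[
  2\|k_s\|_2^2\leq\int k^4ds+\int Vk\,ds\leq L_jB_j\|k_s\|_2^2+\varepsilon_jL_j^{1/2}\|k_s\|_2.
  \]
  For large $j$ we have $L_jB_j\leq1$, and so $\|k\|_\infty\leq\varepsilon_jL_j\to0$.
  Along a subsequence the tangents then converge uniformly to a unit vector.
  By \eqref{eq:mean} the forces have the same limit.
  This is the straight type.

  Suppose next that $\lim_jL_j>0$.
  By \eqref{eq:mean} the forces are bounded, and a subsequence converges uniformly to a constant $F^\infty$.
  Since $2k_s=-\langle F,\nu\rangle$ and $k=0$ at the ends, the angle functions in the constant-speed parameter are bounded in $C^2(\bar I)$ modulo $2\pi$.
  A subsequence converges in $C^1$, and then in $C^2$ by the same equation.
  The limit curve has constant force $F^\infty$ and $k=0$ at both ends.
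  If it is a segment, we have the straight type.
  Otherwise Lemma \ref{lem:stationary} and \eqref{eq:b} give the bent type.
\end{proof}

In the straight case the chords are nonzero for large $j$ and their directions converge to $F^\infty$, even if the lengths tend to zero.
We can therefore read off the forces from the positions of the junctions, at any scale.

\begin{proposition}\label{prop:gap}
  Fix the graph of a closed network and a number $E_0<E_\dagger$.
  Then there is $c>0$ such that $D[\Gamma]\geq c$ for all admissible networks $\Gamma$ with this graph and $E[\Gamma]\leq E_0$.
\end{proposition}

\begin{proof}
  Suppose that a sequence of such networks has $D\to0$.
  Pass to a subsequence for which Lemma \ref{lem:compactness} applies to every edge.

  Place the origin on the network, so that $|\gamma_i|\leq L$.
  We integrate $\langle F,\tau\rangle=1-k^2$ by parts.
  The boundary terms cancel by \eqref{eq:balance}, and thus
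  \[
  |L-B|=\Big|\sum_i\int_{\gamma_i}V\langle\gamma_i,\nu\rangle\,ds\Big|\leq L^{3/2}D^{1/2}\to0.
  \]
  Hence $\limsup B\leq E_0/2<b(2)<8$.
  By \eqref{eq:b} at most one edge is of bent type, and the limit force of such an edge satisfies
  \begin{equation}\label{eq:noninteger}
    1<|F^\infty|<2.
  \end{equation}

  A closed network has at least two edges, so some edge is of straight type.
  In particular, the set of junction positions eventually has positive diameter.
  Translate and rescale this set so that it contains the origin and has diameter one.
  Along a subsequence each junction $v$ converges to a point $y_v$, and the finite set $Y:=\{y_v\}$ has diameter one.
  If a straight edge runs from $v$ to $w$ and $y_v\neq y_w$, then its limit force is $(y_w-y_v)/|y_w-y_v|$.

  We say that an edge \emph{leaves} $y\in Y$ if exactly one of its two junctions converges to $y$.
  Since the graph is connected, some edge leaves each $y\in Y$.
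  Add the limits of \eqref{eq:balance} over all $v$ with $y_v=y$.
  An edge with both junctions at $y$ contributes two opposite vectors.
  So the outgoing limit forces of the edges leaving $y$ sum to zero.

  Let $y$ be an extreme point of the convex hull of $Y$.
  The unit vectors from $y$ towards the other points of $Y$ lie in an open half-plane, and no nonempty sum of them vanishes.
  Hence there is a bent edge, and it leaves every extreme point.
  It follows that there are only two extreme points, so the hull is a segment.
  At an end of this segment, all straight edges that leave it have the same outgoing unit force.
  The magnitude of the force of the bent edge is therefore an integer, which contradicts \eqref{eq:noninteger}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
  Apply Proposition \ref{prop:gap} with $E_0=E[\Gamma_0]$.
  By \eqref{eq:dissipation} we have $0<E[\Gamma_t]\leq E_0-ct$, so $T\leq E_0/c$.
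  Optimality follows from Lemma \ref{lem:bow}.
\end{proof}

\subsection{Energy-barrier argument for singularities}

For a curve $\gamma$ let
\[
r[\gamma]:=\max\theta-\min\theta,
\]
which is the largest modulus of the total curvature of a subarc.
This quantity is continuous in $C^1$.
The barrier for Theta-networks is the following estimate, in which the bow attains equality.

\begin{proposition}\label{prop:barrier}
  If a Theta-network of class $H^2$ satisfies $r[\gamma_1]=\frac{4\pi}{3}$, then $E[\Gamma]\geq E_\dagger$.
\end{proposition}

\begin{proof}
  Rotate so that the angle of $\gamma_1$ has range $[-\frac{2\pi}3,\frac{2\pi}3]$.
  Then $1+2\cos\theta\geq0$ on $\gamma_1$.
  The three curves have the same chord, so $\gamma_2$ and $\gamma_3$ each have length at least $\int_{\gamma_1}\cos\theta\,ds$.
  Consequently,
  \[
  E[\Gamma]\geq\int_{\gamma_1}(\theta_s^2+1+2\cos\theta)\,ds
  \geq2\int_{\gamma_1}|\theta_s|\sqrt{1+2\cos\theta}\,ds\geq2b(2).\qedhere
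  \]
\end{proof}

For a triod with junction $P$, the barrier is simply
\begin{equation}\label{eq:Fermat}
  E[\Gamma]\geq B[\Gamma]+g(P),\qquad g(P):=\sum_{i=1}^3|P-p_i|.
\end{equation}
We recall the classical Fermat--Torricelli theorem.
For a nondegenerate triangle the convex function $g$ has a unique minimum point.
This is the vertex $p_3$ if the angle there is at least $\frac{2\pi}3$, and it is the center if the triangle is equilateral.

\begin{proof}[Proof of Theorem \ref{thm:mechanism} \textup{(i)}]
  We have $T<\infty$ by Theorem \ref{thm:threshold}.
  In view of Lemma \ref{lem:flow} it is enough to show that (L) implies (A).
  If one length tends to zero along $t_j\uparrow T$, then so does the common chord.
  By Remark \ref{rem:collapse} all three lengths tend to zero.
  By \eqref{eq:TC} the oscillation of the tangent on each curve tends to zero.
  Hence all tangents approach the direction of the common chord, and $\sigma[\Gamma_{t_j}]\to0$.
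\end{proof}

Embedded initial data as in (i) are obtained by applying Lemma \ref{lem:approx} to a segment of small length $a$ together with the two circular arcs meeting it at angle $a$.
This network has energy $O(a)$.

\begin{proof}[Proof of Theorem \ref{thm:mechanism} \textup{(ii)}]
  The proof has three steps.

  \emph{Step 1: Choice of initial data.}
  Fix $f\in(f_*,2)$.
  Then $E[\Gamma^f]<E_\dagger$ by Lemma \ref{lem:bow}, and $r[\gamma^f]=2\theta_f>\frac{4\pi}3$.
  The closed curve formed by $\gamma^f$ and the segment joining its ends turns monotonically through a total angle of $2\pi$, counting its two corners.
  It is therefore embedded and convex.

  Replace the two segments of $\Gamma^f$ by very flat circular arcs, one on each side.
  This gives a symmetric embedded network with $\sigma>0$ and with three distinct tangent directions at each junction.
  Such a network stays embedded under $C^1$-small perturbations.
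  By Lemma \ref{lem:approx} we obtain a symmetric, embedded, admissible network $\Gamma_0$, arbitrarily close to $\Gamma^f$ in $H^2$, with
  \begin{equation}\label{eq:initial}
    E[\Gamma_0]<E_\dagger,\qquad r[\gamma_1(\cdot,0)]>\frac{4\pi}3.
  \end{equation}
  By Lemma \ref{lem:bow}, the energies of these networks accumulate at every point of $[E_*,E_\dagger]$.

  \emph{Step 2: Confinement by the barrier.}
  The flow from $\Gamma_0$ is symmetric, and $T<\infty$ by Theorem \ref{thm:threshold}.
  As the energy does not increase, Proposition \ref{prop:barrier} and \eqref{eq:initial} show that $r[\gamma_1(\cdot,t)]$ never equals $\frac{4\pi}3$.
  By continuity,
  \begin{equation}\label{eq:trapped}
    r[\gamma_1(\cdot,t)]>\frac{4\pi}3\quad\text{for all }t\in[0,T).
  \end{equation}

  \emph{Step 3: Control of the angles.}
  Fix $t$.
  By symmetry each $\tau_i(\frac12)$ is horizontal, and $\vartheta_i:=\theta_i-\theta_i(\frac12)$ is odd about $x=\frac12$.
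  Let $\alpha_i\in[0,\frac\pi2]$ be the distance from $\vartheta_i(1)$ to $\pi\Z$.
  This is the angle between the horizontal and the tangent line of $\gamma_i$ at either junction.
  Clearly $\int_{\gamma_i}|k|\,ds\geq2\alpha_i$.

  For the first curve we claim that $\int_{\gamma_1}|k|\,ds\geq2(\pi-\alpha_1)$.
  If $|\vartheta_1(1)|\geq\frac\pi2$, then $|\vartheta_1(1)|\geq\pi-\alpha_1$ and the claim follows.
  Otherwise $|\vartheta_1(1)|=\alpha_1$, while $\max|\vartheta_1|>\frac{2\pi}3$ by \eqref{eq:trapped}.
  The variation of $\vartheta_1$ on $[\frac12,1]$ is then at least $\frac{4\pi}3-\alpha_1$, and the claim follows again.

  Now \eqref{eq:TC} gives $E_\dagger>4(\pi-\alpha_1+\alpha_2)$.
  The tangent lines of $\gamma_1$ and $\gamma_2$ at either junction thus make an angle of at least
  \[
  \alpha_1-\alpha_2>\pi-\tfrac14E_\dagger>0.
  \]
  So (A) fails, and (L) holds by Lemma \ref{lem:flow}.
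\end{proof}

In this example it is precisely the two strings that disappear.
Indeed, \eqref{eq:TC} and \eqref{eq:trapped} bound $L[\gamma_1]$ from below and give $E[\gamma_2]+E[\gamma_3]<E_\dagger-\frac{8\pi}3<E_*$.
By Remark \ref{rem:collapse}, both $L[\gamma_2]$ and $L[\gamma_3]$ tend to zero along a common sequence of times.

\begin{proof}[Proof of Theorem \ref{thm:mechanism} \textup{(iii)}]
  Let $u_i:=(p_i-p_3)/|p_i-p_3|$ for $i=1,2$.
  These vectors are not parallel, and $|u_1+u_2|<1$.

  Consider any sequence of admissible triods with $E\to g(p_3)$.
  By \eqref{eq:Fermat}, $B\to0$ and the junctions converge to $p_3$.
  By \eqref{eq:TC}, the tangents of $\gamma_1$ and $\gamma_2$ converge uniformly to $u_1$ and $u_2$.
  Hence $\liminf\sigma>0$.
  We also have $\liminf D>0$.
  Otherwise Lemma \ref{lem:compactness} applies along a subsequence, and all three curves are of straight type because $B\to0$.
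  The limit of \eqref{eq:balance} then reads $u_1+u_2+F_3^\infty=0$ with $|F_3^\infty|=1$, which is impossible.

  Since the sequence was arbitrary, there are $\varepsilon,c>0$ such that $\sigma\geq c$ and $D\geq c$ for all admissible triods with $E<g(p_3)+\varepsilon$.
  This energy bound is preserved by the flow.
  Hence $T\leq\varepsilon/c$ by \eqref{eq:dissipation} and \eqref{eq:Fermat}, and (A) fails.
  By Lemma \ref{lem:flow}, (L) holds.
\end{proof}

Embedded initial data as in (iii) are obtained by applying Lemma \ref{lem:approx} to three segments meeting at an interior point of the triangle close to $p_3$.

\begin{proof}[Proof of Theorem \ref{thm:mechanism} \textup{(iv)}]
  Fix $R\geq11$ and $u:=(\frac12,\frac{\sqrt3}2)$.
  Let $p_1:=Ru$, $p_2:=-Sp_1$ and $p_3:=-Re_1$.
  This triangle is equilateral, and $\min g=g(0)=3R$.

  \emph{Step 1: Choice of initial data.}
  Let $a>0$ be small and $\beta:=\frac\pi3+a$.
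  Let $\gamma_1$ start at $P=(\xi,0)$ with an arc of a unit circle, along which $\theta$ increases from $-a$ to $\frac\pi3$.
  Choose $\xi$, close to $-1/\sqrt3$, so that this arc ends on the segment from $0$ to $p_1$, and continue along that segment to $p_1$.
  Let $\gamma_2:=-S\gamma_1$, and let $\gamma_3$ be the segment from $P$ to $p_3$.
  Then $B[\gamma_1]=\beta$, $L[\gamma_3]=R+\xi$, and
  \[
  L[\gamma_1]=\langle p_1-P,u\rangle+\int_{\gamma_1}(1-\langle\tau,u\rangle)\,ds=R-\frac\xi2+\beta-\sin\beta.
  \]
  The total energy is $3R+4\beta-2\sin\beta$.
  As $\frac{4\pi}3-\sqrt3<3$, it is less than $3R+3$ for small $a$.
  Lemma \ref{lem:approx} yields an admissible triod $\Gamma_0$, symmetric about the first axis, with
  \[
  E[\Gamma_0]<3R+3,\qquad \langle\tau_1(0),e_2\rangle=-\sin a<0.
  \]

  \emph{Step 2: Confinement by the barrier.}
  If some curve of $\Gamma_t$ had length at most one, then the other two would each have length at least $\sqrt3R-1$.
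  This is impossible because $2\sqrt3R-2\geq3R+3$.
  So all lengths exceed one, and (L) fails.
  Moreover, $B[\Gamma_t]<3$ by \eqref{eq:Fermat}.

  By symmetry $\gamma_3$ stays on the first axis and $\gamma_2=-S\gamma_1$.
  Since $\sigma[\Gamma_t]>0$, the vector $\tau_1(0,t)$ is never horizontal.
  Hence
  \begin{equation}\label{eq:sign}
    \langle\tau_1(0,t),e_2\rangle<0\quad\text{for all }t\in[0,T).
  \end{equation}

  \emph{Step 3: Finiteness of the existence time.}
  If $T=\infty$, then by \eqref{eq:dissipation} there are times $t_j$ with $D[\Gamma_{t_j}]\to0$.
  Apply Lemma \ref{lem:compactness}.
  As $B<3$, all three curves are of straight type.
  Since their lengths exceed one, a subsequence of the junctions converges to a point $P_\infty\notin\{p_1,p_2,p_3\}$, and the limit forces are $(p_i-P_\infty)/|p_i-P_\infty|$.
  By \eqref{eq:balance} we get $\nabla g(P_\infty)=0$, so $P_\infty=0$.
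  Thus $\tau_1(0,t_j)\to u$, contradicting \eqref{eq:sign}.
  Therefore $T<\infty$, and (A) holds by Lemma \ref{lem:flow}.
\end{proof}

In the doubly symmetric case the imbalance of forces can be estimated directly.

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
  The flow stays doubly symmetric.
  Write $(X,Y)$ for the force of $\gamma_1$.
  The forces of $\gamma_2$ and $\gamma_3$ are $(X,-Y)$ and $e_1$.
  By \eqref{eq:balance} and the symmetry under $S$,
  \[
  X(0)=-\tfrac12,\qquad Y(1-x)=-Y(x).
  \]
  By \eqref{eq:force} we have $X^2+Y^2\geq1$ wherever $k=0$.
  Put $v:=\int_{\gamma_1}|V|\,ds$, which is the total variation of $(X,Y)$.
  Since $D\geq2v^2/L[\gamma_1]$ and $E\geq2L[\gamma_1]$, identity \eqref{eq:dissipation} gives
  \[
  \frac d{dt}E[\Gamma_t]^2\leq-8v^2.
  \]
  So it suffices to prove $v\geq\sqrt3$ in case (i) and $v\geq1$ in case (ii).

  In case (i) we have $k(0)=0$.
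  Hence $|Y(0)|\geq\frac{\sqrt3}2$, and $v\geq|Y(1)-Y(0)|\geq\sqrt3$.

  In case (ii), the angle condition and continuity in time allow us to normalize $\theta_1(0)=\frac{2\pi}3$ and $\theta_1(1)=\frac{4\pi}3$ for all $t$.
  If $\theta_1$ were monotone, then $\cos\theta_1<0$ everywhere.
  This is impossible, because the chord is a positive multiple of $e_1$.
  By symmetry, $k$ therefore vanishes at some $x_0\in[0,\frac12]$.
  Using $Y(\frac12)=0$, we obtain
  \[
  \tfrac12\leq\big|(X(x_0)+\tfrac12,\,Y(x_0))\big|\leq|X(x_0)-X(0)|+|Y(\tfrac12)-Y(x_0)|\leq\tfrac12v.
  \]

  To construct initial data for (ii), take a smooth curve, straight near both ends, whose angle goes from $\frac{2\pi}3$ down to $0$, stays at $0$ for a long stretch, and then rises to $\pi$.
  Its horizontal displacement is positive.
  Translate it so that it starts on the first axis and ends on the second, and extend it by the reflection $S$ to obtain $\gamma_1$.
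  The associated doubly symmetric network is straight near the junctions and satisfies \eqref{eq:BCangle}.
\end{proof}

\begin{remark}
  Alternative (A) forces the derivative of the curvature to blow up.
  Take the inner product of the junction condition in \eqref{eq:BC} with $\tau_1$, at a junction where the minimum defining $\sigma$ is attained.
  This gives $|\sum_i\langle\tau_i,\tau_1\rangle|\leq4\sigma\max|k_s|$.
  As $\sigma\to0$ the left side approaches the set $\{1,3\}$, so $\limsup_{t\uparrow T}\max|k_s|=\infty$.
\end{remark}

\begin{remark}
  It is also asked in \cite{MPP} whether a flow starting close to a critical network exists for all time.
  Letting $f\uparrow2$ in the proof of Theorem \ref{thm:mechanism} (ii) shows that this fails in general, at least for closeness in $H^2$.
  The bow has positive lengths and $\sigma>0$, but flows starting arbitrarily close to it lose two curves in finite time.
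\end{remark}

\begin{remark}
  The bow is not embedded, and we do not know whether $E_\dagger$ remains optimal among embedded initial data.
  The examples in Theorem \ref{thm:mechanism} (iv) and Theorem \ref{thm:symmetric} (ii) are also only immersed.
  Finally, our arguments do not decide whether a flow as in Theorem \ref{thm:mechanism} (i) can shrink to a point.
\end{remark}

\end{document}
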